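\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Kissing configurations glued from root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganzhinov's kissing configuration of 1932 vectors in $\R^{14}$ is glued from cross polytopes lying in two copies of $\R^7$. We extend this construction to four and five summands, where it can be enlarged by sums of four orthogonal roots. This improves the lower bound on the kissing number in every dimension from 32 to 40, by between 8\% and 26\%. For example, in $d=32,36,38,40$ we obtain 427200, 523992, 763272 and 1268400. The configurations are explicit and the proofs use no computer.
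\end{abstract}

\maketitle

\section{Introduction}

The kissing number $\tau_d$ is the largest number of non-overlapping unit balls in $\R^d$ that can touch one unit ball. By combining highly symmetric line systems, Ganzhinov \cite{G} proved that $\tau_{10}\geq510$, $\tau_{11}\geq592$ and $\tau_{14}\geq1932$. The second bound has since been raised to 593 \cite{N} and to 604 \cite{BKPZ}. His 14-dimensional configuration is also an ingredient of the best known configuration in $\R^{38}$, which was found by Kravatskiy and enlarged in \cite{Y,L}. In the other dimensions from 32 to 39 the records come from the construction of Edel, Rains and Sloane \cite{ERS}, with codes and local modifications found by computer \cite{Y,L}. The record in $\R^{40}$ comes from a section of a 48-dimensional lattice \cite{DSW}.

In this paper we generalize the 14-dimensional construction of \cite{G}. We replace its two summands by four or five, at least four of which carry the $E_8$ root system, and add vectors that are spread over three or four summands. The result is as follows.

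\begin{theorem}\label{thm}
The kissing numbers in dimensions $32$ to $40$ satisfy
\begin{align*}
\tau_{32}&\geq427200, & \tau_{33}&\geq433858, & \tau_{34}&\geq447174,\\
\tau_{35}&\geq467532, & \tau_{36}&\geq523992, & \tau_{37}&\geq630632,\\
\tau_{38}&\geq763272, & \tau_{39}&\geq843156, & \tau_{40}&\geq1268400.
\end{align*}
\end{theorem}

All nine bounds exceed the records just cited, see Table \ref{tab}. Our 32-dimensional configuration is already larger than the record in $\R^{35}$. The gain over \cite{G} lies in the range of the construction: we do not improve the bounds in $d=10,11,14$ themselves.

Section 2 introduces coordinates for the $E_8$ root lines. Section 3 describes the gluing and reduces the problem to finding many compatible quadruples of lines. Three families of such quadruples are constructed in Section 4, and in Section 5 they are assembled into the configurations of Theorem \ref{thm}.

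\section{Preliminaries}

The \emph{norm} of a vector is its squared length. A \emph{kissing configuration} is a set of vectors of norm 4 with pairwise inner products at most 2, and $\tau_d$ is the largest size of such a set in $\R^d$. A \emph{cross polytope} is a set $\{\pm v_1,\ldots,\pm v_s\}$ where the $v_i$ are orthogonal and of equal norm. It need not span the space. The \emph{cosine} of two lines is the absolute inner product of unit vectors spanning them.

Let $E$ be the $E_8$ lattice, scaled so that its 240 roots are unit vectors. We use the following standard facts \cite{CS}. Norms in $E$ are integers and inner products lie in $\frac12\Z$. The norm modulo 2 is a nondegenerate quadratic form $q$ of plus type on $E/2E$, with bilinear form $\beta(v,v')=2\langle v,v'\rangle \bmod 2$. Each of the 120 classes with $q=1$ contains exactly one pair $\pm r$ of roots. Each of the 135 nonzero classes with $q=0$ contains exactly 16 vectors of norm 2, and they form a cross polytope. By the Cauchy--Schwarz inequality,
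\begin{equation}\label{eq:rz}
|\langle r,z\rangle|\leq1\quad\text{for every root $r$ and every $z\in E$ of norm 2.}
\end{equation}

Let $\zeta\in\F_{16}$ have order 5 and put $\omega=\zeta+\zeta^{-1}$, so that $\F_4=\{0,1,\omega,\omega^2\}$. Let $\Tr:\F_{16}\to\F_2$ and $\tr:\F_4\to\F_2$ be the traces. Note that $\Tr$ vanishes on $\F_4$, that $\Tr(\lambda\zeta)=\tr(\lambda\omega)$ for $\lambda\in\F_4$, and that $\Tr(\zeta^e)=1$ when $5\nmid e$. The form $\Tr(fx)$ on pairs $(f,x)\in\F_{16}^2$ is nondegenerate and of plus type, so we may identify this quadratic space with $E/2E$.

For $f\neq0$ and $\Tr(w)=1$, let $\ell(f,w)$ be the \emph{root line} spanned by the roots in the class $(f,w/f)$. Two distinct root lines have cosine $0$ or $1/2$ according as
\begin{equation}\label{eq:beta}
\Tr(wf'/f+w'f/f')
\end{equation}
is $0$ or $1$. There are unique expressions
\[
f=\zeta^p\omega^c,\qquad w=\omega^t\zeta+\xi\qquad(p\in\Z_5,\ c\in\Z_3,\ t\in\{0,1\},\ \xi\in\F_4).
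\]
We call $p$ the \emph{component} and $c$ the \emph{colour} of the line. We call $t$ the \emph{type} and $\xi$ the \emph{label} of the line, or of $w$. Since $\omega^t=1+t\omega^2$, a sum of three elements $w$ has type $t_1+t_2+t_3\bmod 2$ and label $\xi_1+\xi_2+\xi_3$. Since $w+w^4=\omega^{t+1}$, squaring $w$ changes its type.

\begin{lemma}\label{lem:cell}
Two distinct root lines in the same component have cosine $1/2$ if they have equal types and different colours. Otherwise they are orthogonal.
\end{lemma}
\begin{proof}
If $f'=\omega^ef$, then \eqref{eq:beta} equals $\tr(\omega^{t+1+e})+\tr(\omega^{t'+1-e})$. This is 1 if and only if exactly one of the two exponents is divisible by 3, which happens precisely when $t=t'$ and $e\neq0$.
\end{proof}

We call the 12 lines with a given component and type a \emph{cell}. The cells give the classical partition of the $E_8$ roots into five orthogonal pairs of $D_4$ root systems.

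We also need the Turyn-type construction of the Leech lattice, due to Tits \cite{T} and to Lepowsky and Meurman \cite{LM}. We recall the short proof of the one property that we use.

\begin{lemma}\label{lem:leech}
Let $\Lambda$ be the lattice of all $(v_1,v_2,v_3)\in E^3$ whose classes have the form $(f,x_1),(f,x_2),(f,x_3)$ with $x_1+x_2+x_3=0$. The vectors of norm $4$ in $\Lambda$ form a kissing configuration.
\end{lemma}
\begin{proof}
It suffices to show that nonzero vectors of $\Lambda$ have norm at least 4. The norm is even because $\sum_i\Tr(fx_i)=0$. If $f\neq0$, all three $v_i$ are nonzero, so the norm is at least 4. If $f=0$, each $v_i$ has even norm, and if only one of them is nonzero then it lies in $2E$.
\end{proof}

\section{Gluing of root systems}

We work in the orthogonal sum of $n\in\{4,5\}$ \emph{blocks} and a \emph{tail}. Each block is a copy of $\R^8$ containing $E$. The tail is a space $\R^k$, possibly zero, with a system $\cY$ of \emph{tail lines} whose pairwise cosines are at most $1/2$. The blocks and the tail are the \emph{summands}.

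\subsection{Words}
The following definition imitates the use of binary words of weight 4 in Construction A of Leech and Sloane \cite{LS}.

\begin{definition}[Words]
A word is a set of four mutually orthogonal lines, each of which is a root line in a block or a tail line. Its vectors are the $16$ sums of unit vectors taken one from each line. Two words are compatible if every vector of one has inner product at most $2$ with every vector of the other.
\end{definition}

The 16 vectors of a word form a kissing configuration. We use two kinds of words. A word is \emph{transversal} if its lines lie in four different summands. A \emph{Leech word} consists of lines $\ell(f,w_i)$ and $\ell(f,w_j)$ in two blocks $i,j$, and lines $\ell(\omega f,w_+)$ and $\ell(\omega^2f,w_-)$ in a third, \emph{heavy} block $h$, where
\begin{equation}\label{eq:L}
\omega^2w_++\omega w_-=w_i+w_j.
\end{equation}
Comparing coefficients of $\zeta$ and $1$ over $\F_4$ turns \eqref{eq:L} into
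\begin{equation}\label{eq:L2}
t_+\equiv t_i+t_j\pmod 2,\qquad t_-\neq t_+,\qquad \omega^2\xi_++\omega\xi_-=\xi_i+\xi_j.
\end{equation}
So the two lines in block $h$ are indeed orthogonal. The part in block $h$ of any vector of the word has norm 2 and class $(f,(w_i+w_j)/f)$. Hence the vectors of a Leech word lie in the copy of $\Lambda$ on its three blocks.

\begin{lemma}\label{lem:easy}
Two words are compatible in each of the following cases:
\begin{enumerate}
\item both are transversal and they have no common line,
\item both are transversal, they share at most three summands and at most one line,
\item one is a Leech word in component $p$, and the other is transversal with no root line in component $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the contributions of the common summands, using \eqref{eq:rz} in the last case. The totals are at most $4\cdot\frac12$, $1+\frac12+\frac12$ and $1+\frac12+\frac12$.
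\end{proof}

\subsection{From words to kissing configurations}

\begin{proposition}\label{prop:glue}
Let $\cW$ be a set of pairwise compatible words, each transversal or a Leech word. Let $Z\subset\R^k$ be a disjoint union of at most $15$ cross polytopes of norm $2$. Suppose that $\langle z,z'\rangle\leq1$ for distinct $z,z'\in Z$, and that $\langle z,y\rangle\leq1$ for $z\in Z$ and unit vectors $y$ on tail lines. Then
\begin{equation}\label{eq:count}
\tau_{8n+k}\geq16|\cW|+240n+3840\binom n2+16n|Z|+2|\cY|.
\end{equation}
\end{proposition}
\begin{proof}
For $x\in\F_{16}^*$ we define a cross polytope $P_x$ in every summand. In a block it consists of the vectors of norm 2 in the class $(0,x)$. In the tail the $P_x$ are the given parts of $Z$, some possibly empty. In any one summand, distinct vectors of $\bigcup_xP_x$ have inner product at most 1. For a block this holds because $\beta$ vanishes on the classes $(0,x)$, so that these inner products are integers.

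To the vectors of the words we add
\begin{enumerate}
\item[(a)] the vectors of norm 4 on all root lines and tail lines,
\item[(b)] the sums $z+z'$, where $z$ and $z'$ lie in the polytopes $P_x$ of two different summands, with the same $x$.
\end{enumerate}
The total number of vectors is the right side of \eqref{eq:count}.

Two distinct vectors (b) on the same two summands have inner product at most $1+1$ if their indices $x$ differ, and at most $2+0$ otherwise. Any other two vectors (b) share at most one summand, which contributes at most 2. By \eqref{eq:rz} and the hypothesis on $Z$, a vector (b) has inner product at most 2 with a vector (a) and with a vector of a transversal word. The same bound is clear between a vector (a) and another vector (a) or a vector of a transversal word.

Finally, compare an added vector with a vector of a Leech word. If the added vector is supported on the three blocks of the word, it lies in $\Lambda$ and Lemma \ref{lem:leech} applies. Otherwise the two vectors share at most one block, and both have norm at most 2 there.
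\end{proof}

\begin{remark}
The vectors (a) and (b) come from Ganzhinov's construction \cite[Section 5.5]{G}. He uses the unit $D_7$ roots $\Phi_4=\{(\pm e_a\pm e_b)/\sqrt2\}$ and the unit $E_7$ roots $\Phi_2$, which are the vectors $\pm e_a$ and the cyclic shifts of $\frac12(0,0,\pm1,0,\pm1,\pm1,\pm1)$. The set $\Phi_2$ is a disjoint union of nine 7-dimensional cross polytopes. For two summands $\R^7$, each with the lines of $\Phi_4$ and the cross polytopes of $\sqrt2\,\Phi_2$, the vectors (a) and (b) are his $2\cdot84+9\cdot14^2=1932$ vectors.
\end{remark}

\subsection{Regular words}
In this subsection $n=4$. We single out the transversal words that can coexist with Leech words of the same component.

\begin{definition}[Regular triples and words]
Three root lines in different blocks form a regular triple if they have the same component, two of them have the same colour $c$, and the third, called the odd line, has colour $c+(-1)^{t_1+t_2+t_3}$. A transversal word is regular if it consists either
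\begin{enumerate}
\item of a regular triple and a tail line, or
\item of four root lines with the same component, two of type $0$ and colour $c$, and two of type $1$ and colour $c-1$.
\end{enumerate}
\end{definition}

Any three root lines of a regular word form a regular triple. By \eqref{eq:L2}, so do any three lines of a Leech word that lie in different blocks, and the odd line is in the heavy block. Conversely, \eqref{eq:L2} shows that every regular triple lies in exactly one Leech word.

\begin{proposition}\label{prop:reg}
Take two words, each regular or a Leech word, at most one of which has a tail line. If they have at most two common lines, then they are compatible.
\end{proposition}
\begin{proof}
Suppose first that both are Leech words. If they use the same blocks, apply Lemma \ref{lem:leech}. Otherwise they share two blocks. If their heavy blocks differ, each common block contributes at most 1. If the heavy blocks coincide, the inner product of two of their vectors is $\langle z,z'\rangle+\langle r,r'\rangle$, where $z,z'\in E$ have norm 2 and $r,r'$ are roots. Assume that it exceeds 2. Then $z=z'$ or $r=r'$, so the words have the same $f$. Two classes with the same first coordinate and the same value of $q$ are orthogonal under $\beta$. Therefore both terms are integers, which forces $z=z'$ and $r=r'$. The two lines in the heavy block are spanned by the projections of $z$ onto the spans of the two cells of the component. So the words have three common lines, a contradiction.

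Now let one word be regular. By Lemma \ref{lem:easy} we may assume that the components are equal. Each word has at most one line in each cell of each block, and by Lemma \ref{lem:cell} only the cells used by both words contribute. If there are at most two such cells, we are done.

If there are three, they lie in different blocks and carry two regular triples with the same types. The difference of the colour vectors of these triples is constant if the odd lines are in the same block, and otherwise takes all three values. In the latter case the total is at most $1+\frac12+\frac12$. If there are four common cells, both words are of the second regular kind and the colour difference is constant.

It remains to treat a constant difference. If it is nonzero, each common cell contributes at most $\frac12$. If it is zero, only common lines contribute.
\end{proof}

\section{Families of compatible words}

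\subsection{A family built from four Leech lattices}
Number the blocks $1,\ldots,4$. For distinct blocks $i,j,h$ let $\varepsilon(i,j,h)\in\F_2$ be the parity of the permutation $(i,j,h,l)$, where $l$ is the remaining block. For a line of type $t$ and label $\xi$ put $\hat\xi=\omega^{2-t}\xi$.

Fix a component $p$. The family $\cA_p$ contains the Leech words in this component that satisfy one of the following conditions, where $\delta=\xi_i+\xi_j$:
\begin{enumerate}
\item[(A1)] $t_i\neq t_j$ and $t_i=\varepsilon(i,j,h)$,
\item[(A2)] $t_i=t_j$, $\delta\neq0$ and $\tr\big((\hat\xi_i+\hat\xi_h)/\delta\big)=\varepsilon(i,j,h)$,
\item[(A3)] $t_i=t_j$, $\delta=0$ and $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$.
\end{enumerate}
In (A2) the value $\hat\xi_h$ may be taken from either line in block $h$, because $\hat\xi_++\hat\xi_-=\delta$ by \eqref{eq:L2} and $\tr(1)=0$. Exchanging $i$ and $j$ changes both sides of the last equation in (A1), and also in (A2) since $\tr(\omega)=\tr(\omega^2)=1$. So the conditions depend only on the word.

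The family $\cA_p$ also contains regular words in component $p$, with type 0 in blocks $i,j$ and type 1 in blocks $h,l$. We name the blocks so that $(i,j,h,l)$ is even. We require $\xi_i+\xi_j=\xi_h+\xi_l=\delta$ and one of the conditions
\begin{enumerate}
\item[(A4)] $\delta\neq0$ and $\tr\big((\hat\xi_i+\hat\xi_h)/\delta\big)=1$,
\item[(A5)] $\delta=0$ and $\{i,j\}$ is neither $\{1,2\}$ nor $\{3,4\}$.
\end{enumerate}
The trace in (A4) changes when $i$ is replaced by $j$, and when $h$ is replaced by $l$. So it is the same for both even namings of the blocks.

\begin{proposition}\label{prop:A}
The family $\cA_p$ consists of $5040$ pairwise compatible words.
\end{proposition}
\begin{proof}
We count positions, colours, and then types and labels. The five conditions give
\[
12\cdot3\cdot64+12\cdot3\cdot48+4\cdot3\cdot32+6\cdot3\cdot24+4\cdot3\cdot16=5040
\]
words. By Proposition \ref{prop:reg} it suffices to show that no three lines lie in two of them.

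Consider the two lines of a Leech word in its heavy block $h$ together with its line in block $i$. By \eqref{eq:L2} these lines lie in exactly two Leech words, which differ only in whether the fourth line is placed in block $j$ or in block $l$. Since $\varepsilon(i,j,h)\neq\varepsilon(i,l,h)$, and since at most one of $\{i,j\}$ and $\{i,l\}$ is allowed in (A3), at most one of the two words is in $\cA_p$.

Any other three lines of a word of $\cA_p$ form a regular triple. Such a triple lies in just one Leech word. It also lies in at most one word (A4) or (A5), as it determines the fourth line. It remains to check that the Leech word through a triple of a word (A4) or (A5) is not in $\cA_p$. The two lines of equal colour in this triple have equal types, so (A1) fails. For (A5) we have $\delta=0$ and (A3) fails. For (A4), the triples in blocks $(i,j,h)$, $(i,j,l)$, $(h,l,i)$, $(h,l,j)$, with the odd line listed last, give the traces $1,0,1,0$ in (A2). The values of $\varepsilon$ are $0,1,0,1$, so (A2) fails.
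\end{proof}

\subsection{A family of transversal words}
Let
\[
M=\begin{pmatrix}0&0&2&1\\1&0&0&2\\2&1&0&0\\0&2&1&0\end{pmatrix}.
\]
In every row and every column, the entries off the diagonal are $0,1,2$ in some order. Given four blocks, numbered $1,\ldots,4$, and components $p_1,\ldots,p_4$, let $\cB(p_1,\ldots,p_4)$ be the following set of transversal words. The line in block $i$ has component $p_i$, an arbitrary type $t_i\in\{0,1\}$, colour $c+\sum_jt_jM_{ji}$ and label $\xi_i$. Here $c\in\Z_3$ is arbitrary and $\xi_1+\cdots+\xi_4=0$.

\begin{proposition}\label{prop:B}
The family $\cB(p_1,\ldots,p_4)$ has $3072$ words. For any two of them the cosines in the four blocks add up to at most $2$, so the words are compatible.
\end{proposition}
\begin{proof}
There are $16\cdot3\cdot64$ words. Blocks in which the types differ contribute 0, so we may assume that there is at most one such block. If there is one, say $j$, the colour differences $c-c'\pm M_{ji}$ in the other blocks are distinct, and the total is at most $1+\frac12+\frac12$. If there is none and $c\neq c'$, the total is $4\cdot\frac12$. If there is none and $c=c'$, only common lines contribute. There are at most two of these, because three labels determine the fourth.
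\end{proof}

\subsection{Words with a tail line}
A \emph{bundle} is a set of distinct tail lines $y_{c,\eta}$, indexed by some or all of the pairs $(c,\eta)\in\Z_3\times\F_4$, such that lines with the same $c$ are orthogonal. For example, any set of root lines of $D_4$ is a bundle.

For $\pi\in\{0,1\}$ let $p\mapsto p^*$ be the permutation $(12)(34)$ if $\pi=0$ and $(13)(24)$ if $\pi=1$. Then $\zeta^{p-p^*}$ has type $\pi$ for $p=1,\ldots,4$. Take a bundle $Y$ and a set $S$ of three blocks. For $i\in S$ choose $s_i\in\Z_3$ and a permutation $g_i(p)=m_ip+b_i$ of $\Z_5$ with $m_i\in\{1,2,4\}$. Let $\cT(Y,\pi,s,g)$ be the set of words that consist of a line $y_{c,\eta}\in Y$ and the lines
\[
\ell\big(\zeta^{g_i(p)}\omega^{c+s_i},\,w_i^{m_i}\big)\quad\text{in the blocks }i\in S,
\]
where $\Tr(w_i)=1$ and
\begin{equation}\label{eq:T}
p\in\{1,2,3,4\},\qquad\sum_{i\in S}w_i=\zeta^{p-p^*}+\eta.
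\end{equation}
There are $4\cdot64=256$ words for each line of $Y$. The types of the $w_i$ add up to $\pi$ modulo 2.

\begin{proposition}\label{prop:T}
The words of $\cT(Y,\pi,s,g)$ are pairwise compatible. They are compatible with the words of $\cT(Y',\pi',s',g)$ on the same blocks, provided that $Y$ and $Y'$ are disjoint, the three entries of $s-s'$ are distinct, and $\pi\neq\pi'$ or $Y\perp Y'$.
\end{proposition}
\begin{proof}
Take two words of the first family. If $p\neq p'$, they have no common root line, so we may assume that they have the same tail line. Put $e=p'-p$. Since $\Tr$ is invariant under squaring, the sum of the expressions \eqref{eq:beta} over the three blocks is
\[
\sum_{i\in S}\Tr(w_i\zeta^e+w_i'\zeta^{-e})=\Tr(\zeta^{p'-p^*})+\Tr(\zeta^{p-(p')^*})+\Tr\big(\eta(\zeta^e+\zeta^{-e})\big).
\]
The last term vanishes because its argument lies in $\F_4$. The first two terms are equal because $p'=p^*$ if and only if $p=(p')^*$. So the three expressions are not all 1, and the lines in some block are orthogonal. The total is at most $\frac12+\frac12+1$.

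If $p=p'$ and $c\neq c'$, the words have no common line. If $p=p'$ and $c=c'$, their lines in each summand are equal or orthogonal, and by \eqref{eq:T} at most two are equal.

Now take one word from each family. Their tail lines differ, so we may assume $p=p'$. The colours agree in exactly one block, so the blocks contribute at most 2. This suffices if $Y\perp Y'$. If $\pi\neq\pi'$, the types differ in some block. Then the blocks contribute at most $\frac32$ and the tail at most $\frac12$.
\end{proof}

\section{Examples}
We now prove Theorem \ref{thm}. Except in $\R^{40}$ we have $n=4$, and \eqref{eq:count} reads
\begin{equation}\label{eq:four}
\tau_{32+k}\geq16|\cW|+24000+64|Z|+2|\cY|.
\end{equation}
We write $S_j$ for the set of blocks other than $j$, and $M_j$ for row $j$ of $M$ restricted to $S_j$.

\subsection{Kissing number in $\R^{40}$}
Index five blocks by $\Z_5$. For all $j,p\in\Z_5$ take a family $\cB$ on $S_j$, with component $p+ij$ in block $i$. Words with the same $j$ and different $p$ have no common line. Words with $j\neq j'$ share three blocks and at most one line, because $p+ij=p'+ij'$ has only one solution $i$. By Lemma \ref{lem:easy} and Proposition \ref{prop:B}, all $25\cdot3072=76800$ words are compatible. Hence
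\[
\tau_{40}\geq16\cdot76800+1200+38400=1268400.
\]

\subsection{Kissing number in $\R^{32}$}
Take $\cW=\cA_0\cup\cdots\cup\cA_4$. Words in different components have no common line, so all $25200$ words are compatible by Propositions \ref{prop:reg} and \ref{prop:A}. Now \eqref{eq:four} gives $\tau_{32}\geq427200$.

\subsection{Kissing numbers in $\R^{33},\ldots,\R^{36}$}
For $k=1,2,3,4$ let $\cY$ consist of the $1,3,6,12$ root lines of $A_1,A_2,D_3,D_4$ respectively. Each of these sets is a bundle. We use the roots $\pm e_a\pm e_b$ for $D_k$. Let $Z$ be empty for $k\leq2$, and let $Z=\{\pm\sqrt2e_a\}$ for $k=3$. For $k=4$ let $Z$ consist of the 24 vectors $\pm\sqrt2e_a$ and $(\pm1,\pm1,\pm1,\pm1)/\sqrt2$, which form three cross polytopes.

Put
\[
N=\begin{pmatrix}\cdot&0&2&0\\0&\cdot&0&2\\1&2&\cdot&1\\2&1&1&\cdot\end{pmatrix},\qquad(\pi_1,\pi_2,\pi_3,\pi_4)=(1,1,0,0),
\]
and let $\cT_j=\cT(\cY,\pi_j,N_j,\mathrm{id})$ on $S_j$, where $N_j$ is row $j$ of $N$. These words are regular. For $j=1,2,3,4$ the odd line lies in block $3,4,2,1$ respectively.

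The difference of any two rows of $N$ is 1 modulo 3 in one common position and 2 in the other. So words from different families $\cT_j$ share no root line if they have the same $c$. If their values of $c$ differ, they share at most one root line and no tail line. By Lemma \ref{lem:easy} and Proposition \ref{prop:T}, all words of $\cT_1\cup\cdots\cup\cT_4$ are compatible.

For $k\leq3$ we add to $\cA_0\cup\cdots\cup\cA_4$ words of the $\cT_j$ whose regular triple lies in no word of any $\cA_p$. Proposition \ref{prop:reg} allows this. Fix $j$, $p$ and the tail line. The 64 corresponding words are parametrized by the types and labels of the two lines of equal colour, and these lines are not in blocks $\{1,2\}$ or $\{3,4\}$. We choose 26 of the words, by looking at the Leech word through the triple.
\begin{itemize}
\item In 32 words the two types differ. Condition (A1) fails for 16 of them.
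\item In 16 words all three root lines have type $\pi_j$. Four of these have $\delta=0$, and (A3) fails for them. For each $\delta\neq0$ the label of the odd line is fixed by \eqref{eq:T}, and (A2) fails for two of the four words. This gives $4+6$ words.
\end{itemize}
None of these 26 triples lies in a word (A4) or (A5), where the lines of equal colour have one type and the odd line has the other. We gain $4\cdot4\cdot26=416$ words for each tail line. With $|\cW|=25200+416|\cY|$, the bound \eqref{eq:four} gives
\[
\tau_{33}\geq433858,\qquad\tau_{34}\geq447174,\qquad\tau_{35}\geq467532.
\]

For $k=4$ we keep $\cA_0$ and all $12288$ words of the $\cT_j$. In each component $p\neq0$ we replace $\cA_p$ by the following words:
\begin{itemize}
\item all Leech words on $S_1,S_2,S_3,S_4$ with heavy block $4,3,1,2$ respectively, which makes $4\cdot768$ words;
\item the 384 regular words without a tail line whose labels add up to zero and whose lines of type 0 lie in blocks $\{1,2\}$ or $\{3,4\}$.
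\end{itemize}
The triples of the latter words on $S_1,S_2,S_3,S_4$ have their odd line in block $2,1,4,3$ respectively. Thus on each $S_j$ the three kinds of words have their odd lines in three different blocks, and no regular triple is used twice. A triple with two lines in one block is not used twice either, because the heavy block determines $S_j$. Proposition \ref{prop:reg} applies. We have $|\cW|=5040+12288+4\cdot3456=31152$, and $\tau_{36}\geq523992$.

\subsection{Kissing number in $\R^{37}$}
Let $\cY$ be the 20 root lines of $D_5$. They split into five orthogonal quadruples, spanned by $e_{a+1}\pm e_{a-1}$ and $e_{a+2}\pm e_{a-2}$ for $a\in\Z_5$. So $\cY$ is a disjoint union of two bundles $Y_1,Y_2$. Let $Z$ consist of the 26 vectors $\pm\sqrt2e_a$ and $(\pm1,\pm1,\pm1,\pm1,0)/\sqrt2$.

Take $\cA_0$, the families $\cB(p,p,p,p)$ for $p\neq0$, and on each $S_j$ the two families
\begin{equation}\label{eq:two}
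\cT(Y_1,0,M_j,g)\quad\text{and}\quad\cT(Y_2,1,-M_j,g),
\end{equation}
where $g_i(p)=2^{M_{ji}}p$. The words \eqref{eq:two} on one $S_j$ are compatible by Proposition \ref{prop:T}. The remaining pairs of words from different families are covered by Lemma \ref{lem:easy}, as follows.
\begin{itemize}
\item Only $\cA_0$ uses component 0, and different families $\cB$ share no line.
\item The three root lines of a word \eqref{eq:two} have different components. So the word shares at most one line with a word of $\cB(p,p,p,p)$.
\item Take words \eqref{eq:two} on $S_j$ and $S_{j'}$ with $j\neq j'$. If they have the same tail line, their colours differ in both common blocks, because $M_{ji}\neq M_{j'i}$. In any case their components agree in at most one common block. Indeed, the two differences $M_{ji}-M_{j'i}$ form one of the sets $\pm\{2,-1\}$, $\{1,-1\}$, so they are distinct modulo 4, the order of 2 modulo 5. Hence the words share at most one line.
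\end{itemize}
We have $|\cW|=5040+4\cdot3072+20\cdot1024=37808$, and $\tau_{37}\geq630632$.

\subsection{Kissing numbers in $\R^{38}$ and $\R^{39}$}
Suppose that $\cY$ contains three disjoint bundles $Y_1,Y_2,Y_3$ of 12 lines each. Take the following words.
\begin{enumerate}
\item The families $\cB(p,p,p,p)$ for all $p\in\Z_5$.
\item On each $S_j$, the families \eqref{eq:two}, now with $g_i(p)=p+ij$.
\item On each $S_j$, 1536 words obtained as follows. Form a family $\cB$ on $S_j$ and an auxiliary fourth block, with component $ij$ in block $i\in S_j$. Keep the words whose auxiliary line has type 0. If this line has colour $c$ and label $\xi$, replace it by $y_{c,\xi}\in Y_3$.
\end{enumerate}
By Lemma \ref{lem:cell} the replacement in (3) increases no cosine, so the words (3) on one $S_j$ are compatible by Proposition \ref{prop:B}. They have no line in common with the words (2) on $S_j$, for which $p\neq0$.

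Assign $j=0$ to the words (1) and $p=0$ to the words (3). Then every word has component $p+ij$ in each block $i$ that it uses. So two words with different $j$ share at most one root line. If they share the tail line, they share no root line: in (2) their colours differ as in $\R^{37}$, and in (3) their components $ij$ and $ij'$ differ. By Lemma \ref{lem:easy} we obtain
\[
5\cdot3072+24\cdot1024+4\cdot1536=46080
\]
compatible words. The tails are supplied by Ganzhinov's pair $\Phi_2,\Phi_4$ from Section 3. Inner products between these two sets are at most $1/\sqrt2$, as Proposition \ref{prop:glue} requires.

For $k=6$ let the tail be $u^\perp\subset\R^7$, where $u=(1,1,0,1,0,0,0)$. The vector $u$ has norm 3 and inner products $0,\pm1$ with $\Phi_2$. So exactly four axes of each of the nine cross polytopes of $\Phi_2$ lie in $u^\perp$. These 36 lines form $\cY$ and split into three bundles. Let $Z=\sqrt2\,\Phi_4\cap u^\perp$, which consists of 15 antipodal pairs. Then
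\[
\tau_{38}\geq16\cdot46080+24000+64\cdot30+72=763272.
\]

For $k=7$ let $\cY$ be the 42 lines of $\Phi_4$ and let $Z=\sqrt2\,\Phi_2$. Let $Y_1$ consist of the 12 lines supported on coordinates $1,\ldots,4$, and let $Y_4$ be the bundle of six lines supported on coordinates $5,6,7$. The supports of the other 24 lines are the edges of $K_{4,3}$, which split into six pairs of disjoint edges. This gives six orthogonal quadruples of lines, and hence $Y_2$ and $Y_3$.

To the words (1)--(3) we add, for $j=1,2,3$, the family $\cT(Y_4,0,(j,j,j),g)$ on $S_j$, with $g_i(p)=p+ij$. Since $Y_4\perp Y_1$, Proposition \ref{prop:T} shows that it is compatible with both families \eqref{eq:two} on $S_j$. All other pairs are treated as for the words (2), because the colours $c+j$ that accompany a given tail line are distinct for $j=1,2,3$. This adds $3\cdot6\cdot256=4608$ words, and
\[
\tau_{39}\geq16\cdot50688+24000+64\cdot126+84=843156.
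\]
The proof of Theorem \ref{thm} is complete. Table \ref{tab} compares its bounds with the previous ones.

\begin{table}[htbp]
\centering
\caption{Lower bounds on the kissing number in dimensions 32 to 40.}\label{tab}
\begin{tabular}{r|rl|r|r}
\toprule
$d$ & \multicolumn{2}{c|}{Previous bound} & New bound & Increase\\
\midrule
32 & 352320 & \cite{L} & 427200 & 21\%\\
33 & 370240 & \cite{L} & 433858 & 17\%\\
34 & 390980 & \cite{L} & 447174 & 14\%\\
35 & 415308 & \cite{L} & 467532 & 13\%\\
36 & 484760 & \cite{Y} & 523992 & 8\%\\
37 & 499816 & \cite{L} & 630632 & 26\%\\
38 & 605322 & \cite{L} & 763272 & 26\%\\
39 & 768916 & \cite{L} & 843156 & 10\%\\
40 & 1092000 & \cite{DSW} & 1268400 & 16\%\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
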